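\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\nc}{\newcommand}
\nc{\CC}{{\mathbf C}}
\nc{\Z}{{\mathbf Z}}
\nc{\g}{{\mathfrak g}}
\nc{\h}{{\mathfrak h}}
\nc{\n}{{\mathfrak n}}
\nc{\p}{{\mathfrak p}}
\nc{\bb}{{\mathfrak b}}
\nc{\uu}{{\mathfrak u}}
\nc{\vv}{{\mathfrak v}}
\nc{\OO}{{\mathcal O}}
\nc{\W}{{\mathcal W}}
\nc{\si}{{\frac\infty2}}
\nc{\ch}{\operatorname{ch}}
\nc{\pr}{\operatorname{pr}}
\nc{\hgt}{\operatorname{ht}}
\nc{\ten}{\otimes}
\nc{\map}{\longrightarrow}
\nc{\Lemma}{{\bf Lemma:}\ }
\nc{\Theorem}{{\bf Theorem:}\ }
\nc{\Prop}{{\bf Proposition:}\ }
\nc{\Def}{{\bf Definition:}\ }
\nc{\Rem}{{\bf Remark:}\ }
\nc{\dok}{\par\smallskip\noindent{\bf Proof.}\ }
\nc{\ssn}{\subsection{}}
\nc{\sssn}{\subsubsection{}}

\title{The semi-infinite BGG resolution without a limit procedure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

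Bernstein, Gelfand and Gelfand [BGG] showed that a finite dimensional simple
module over a semisimple Lie algebra can be resolved by direct sums of Verma
modules. For an integrable simple module $L(\lambda)$ over a symmetrizable
Kac--Moody algebra, Garland and Lepowsky [GL] found a resolution whose terms
are filtered by Verma modules. Rocha-Caridi and Wallach [RW] then split the
filtrations by studying extensions between Verma modules.

For affine algebras, Feigin and Frenkel [FF] discovered a resolution of
$L(\lambda)$ that is infinite in both directions. Its $m$-th term is the
direct sum of the Wakimoto modules $W(w\cdot\lambda)$, where $w$ runs over
the elements of the affine Weyl group of semi-infinite length $m$. Arkhipov
([Ar1], Theorem 6.5.1) obtained this resolution by applying twisting functors
to the resolution of [RW], arranging the twisted complexes into an inductive
system, and identifying the limit. Arakawa [Ara] developed this method in
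detail and extended it to admissible representations.

\ssn
Here we prove Arkhipov's theorem directly. Wakimoto modules are the values,
on one dimensional modules, of an exact functor $\W$ of semi-infinite
induction from a Borel subalgebra $\bb=\h\oplus\uu$. Let $E^\bullet$ be the
complex that computes the semi-infinite cohomology of $\uu$ with coefficients
in $L(\lambda)$. We use it twice. First, the modules $\W(E^m)$ form a
resolution of $L(\lambda)$, with a differential that lowers $m$. Second, the
differential of $E^\bullet$ itself, which raises $m$, shows that on the
relevant eigenspace of the Casimir operator $E^m$ may be replaced by
$H^m(E^\bullet)$. A Lie algebra acts trivially on its own cohomology, so
$\W(H^m(E^\bullet))$ is a {\em direct sum} of Wakimoto modules.

The proof needs no twisting functors, inductive systems or Bruhat order, and
no information on homomorphisms or extensions between Verma or Wakimoto
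modules. It does not use the resolution of [RW], which comes out as a special
case. Apart from textbook material, the only result we quote without proof is
the existence of the semiregular bimodule, which is already needed to define
$W(\mu)$ in [Ar1]. Nothing in the argument is special to affine algebras, so we
present it for any symmetrizable Kac--Moody algebra, a generality hoped for
in the introduction to [Ar1].

The ingredients have the following origins. Cutting a standard resolution by
the Casimir operator is the method of [GL], and Lemma~\ref{kostant} comes from
[Ko] and [GL]. Lemma~\ref{vanish} is a case of Voronov's vanishing theorem
[V1]; semi-infinite induction is studied in [V2] and [Ara].
Proposition~\ref{standard} is modelled on the standard resolutions of [Ar1],
6.1, where a finite codimension hypothesis excludes the subalgebra that
defines Wakimoto modules. The use of a second differential is borrowed from
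the construction of BGG sequences on finite dimensional parabolic geometries
[CSS], [CD]; for the role of the Casimir operator there see [CS] and [GJV],
5.3.1. Our contribution is to carry this device over to the semi-infinite
setting, where it replaces both the twisting and the limit.

\ssn
The second section fixes notation and contains two lemmas on characters. The
third section recalls the Feigin complex and defines the functor $\W$. The
resolution is constructed in the fourth section.

\section{Root systems and characters}

\subsection{General setting}
Let $\g=\n^-\oplus\h\oplus\n^+$ be a symmetrizable Kac--Moody algebra over
$\CC$, as in [K], with a standard invariant form $(\cdot,\cdot)$, Chevalley
generators $e_a,f_a$, simple coroots $h_a$ and simple roots $\alpha_a$. Let
$R=R^+\sqcup R^-$ be the set of all roots, real and imaginary, and put
$m_\alpha=\dim\g_\alpha$ and $Q^+=\sum\Z_{\ge0}\alpha_a$. Fix
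$\rho\in\h^*$ with $\rho(h_a)=1$ for all $a$. The Weyl group $W$ has the
length function $\ell$ and the dot action $w\cdot\mu=w(\mu+\rho)-\rho$. The
set $R_w:=R^+\cap w(R^-)$ consists of $\ell(w)$ real roots, whose sum is
$\rho-w\rho$.

\sssn
Fix a subset $\Psi\subset R$ such that $R=\Psi\sqcup-\Psi$ and
$(\Psi+\Psi)\cap R\subset\Psi$. It defines subalgebras
$$
\uu:=\bigoplus_{\alpha\in\Psi}\g_\alpha,\qquad
\vv:=\bigoplus_{\alpha\in\Psi}\g_{-\alpha},\qquad
\bb:=\h\oplus\uu
$$
and a function on $W$,
$$
\ell_\Psi(w):=\sharp(R_w\cap\Psi)-\sharp(R_w\setminus\Psi).
$$

\subsubsection{The semi-infinite case}\label{affine}
Let $\overline\g=\overline\g^-\oplus\overline\h\oplus\overline\g^+$ be a
finite dimensional simple Lie algebra. The case considered in [Ar1] is
$$
\g=\overline\g\ten\CC[t,t^{-1}]\oplus\CC K\oplus\CC\,t\partial_t,\qquad
\uu=\overline\g^-\ten\CC[t,t^{-1}]\ \oplus\ \overline\h\ten t\CC[t].
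$$
Here we write $\ell^\si$ for $\ell_\Psi$ and call it the {\em semi-infinite
length}.

\Rem
Conventions for this function vary. For $y\in W$ we have
$\ell(y^{-1}w)=\sharp(R_w\setminus R_y)+\sharp(R_y\setminus R_w)$, so
$\ell_{y(R^+)}(w)$ is the twisted length $\ell(y^{-1}w)-\ell(y^{-1})$. If $y$
is a sufficiently antidominant translation, then $y(R^+)$ and $\Psi$ meet the
finite set $R_w$ in the same subset. Thus $\ell^\si$ is the stable value of
the twisted lengths, which is the function that numbers the terms of the
limit complex in [Ar1], 6.5. (The closed formula printed in [Ar1], 4.2 gives
$-\ell^\si(w^{-1})$ and has to be adjusted accordingly.) In [Ara] the
numbering is cohomological and the sign is opposite to ours.

\subsection{The Casimir operator}
For $\p=\bb$ or $\g$, let $\OO(\p)$ be the category of $\h$-diagonalizable
$\p$-modules with finite dimensional weight spaces and with weights in a
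finite union of sets $\mu-Q^+$. Put
$$
\Pi:=\prod_{\alpha\in R^+}(1-e^{-\alpha})^{m_\alpha}.
$$
Throughout the paper $\lambda$ is a dominant integral weight, $L(\lambda)$ is
the simple module of highest weight $\lambda$, and
$$
X:=\{\mu\in\h^*\mid(\mu+\rho,\mu+\rho)=(\lambda+\rho,\lambda+\rho)\}.
$$
The Casimir operator is a functorial endomorphism of the objects of $\OO(\g)$
([K], 2.6). We normalize it to act on $L(\mu)$ by $(\mu+\rho,\mu+\rho)$.
Denote by $\pr M$ its generalized eigenspace in $M$ for the eigenvalue
$(\lambda+\rho,\lambda+\rho)$. This is a functorial direct summand of $M$, so
the functor $\pr$ is exact.

\sssn\label{casimir}
\Lemma
For $M\in\OO(\g)$, the series $\Pi\ch(\pr M)$ is the sum of those terms of
$\Pi\ch M$ whose exponents lie in $X$.

\dok
The character of a module in $\OO(\g)$ is the sum of the characters of its
simple subquotients, counted with multiplicities ([K], Proposition 9.7). The
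series $\Pi\ch L(\nu)$ involves only exponents $\mu$ with
$(\mu+\rho,\mu+\rho)=(\nu+\rho,\nu+\rho)$ ([K], Proposition 9.8). Finally, the
simple subquotients $L(\nu)$ of $\pr M$ have $\nu\in X$, and those of
$M/\pr M$ have $\nu\notin X$. \qed

\sssn\label{kostant}
\Lemma
The exponents from $X$ that occur in the series
$$
\chi:=\ch L(\lambda)\prod_{\alpha\in R^+}(1+e^{-\alpha})^{m_\alpha}
$$
are the weights $w\cdot\lambda$, $w\in W$. They are distinct, and each has
coefficient $1$.

\dok
The reflection in $\alpha_a$ preserves $\ch L(\lambda)$ and
$e^\rho(1+e^{-\alpha_a})$, and permutes the remaining factors. Hence
$e^\rho\chi$ is $W$-invariant. Its exponents lie in $\lambda+\rho-Q^+$, and
$e^{\lambda+\rho}$ has coefficient $1$. In any $W$-orbit of exponents choose
$\eta=\lambda+\rho-\beta$ with $\beta\in Q^+$ of least height; then $\eta$ is
dominant. If $(\eta,\eta)=(\lambda+\rho,\lambda+\rho)$, then
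$(\lambda+\rho+\eta,\beta)=0$. Since $(\lambda+\rho+\eta,\alpha_a)>0$ for all
$a$, this forces $\beta=0$. The weights $w\cdot\lambda$ are distinct because
$\lambda+\rho$ is regular dominant. \qed

\section{Semi-infinite cohomology and Wakimoto modules}

In this section $\p$ is either $\bb$ or $\g$, and $\p^\pm:=\p\cap\n^\pm$.

\subsection{The Feigin complex}
Choose root vectors $x_i\in\g_{\gamma_i}$, $i\in I$, forming a basis of
$\p^+\oplus\p^-$, and write $[x_i,x_j]\equiv\sum_kc_{ij}^kx_k$ modulo $\h$.
Consider the Clifford algebra with generators $\psi_i$, of weight $\gamma_i$
and degree $-1$, and $\psi_i^*$, of weight $-\gamma_i$ and degree $1$. The
generators anticommute, except that $\{\psi_i,\psi_i^*\}=1$. We extend
$x_i\mapsto\psi_i$ to a linear map $x\mapsto\psi(x)$.

Let $\Lambda_\p^\bullet$ be the Clifford module generated by a vector
$\mathbf 1$ of weight and degree zero that is killed by the generators of
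positive weight. It is the exterior algebra on the generators of negative
weight:
$$
\Lambda_\p=\Lambda(\p^{+*})\ten\Lambda(\p^-).
$$
All duals are graded duals.

\sssn\label{gen}
\Rem
For each $\alpha\in R^+$, the exterior algebra $\Lambda_\bb$ has exactly
$m_\alpha$ generators of weight $-\alpha$. Their degree is $1$ if
$\alpha\in\Psi$ and $-1$ otherwise. Therefore
$\sum_m(-1)^m\ch\Lambda_\bb^m=\Pi$. Likewise
$\sum_m(-1)^m\ch\Lambda_\g^m=\Pi^2$.

\sssn\label{feigin}
Let $M$ be a {\em smooth} $\p$-module, that is, every vector is killed by all
but finitely many root spaces of $\p^+$. Define operators on
$M\ten\Lambda_\p$ by
\begin{equation}\label{d}
d:=\sum_ix_i\psi_i^*-\frac12\sum_{i,j,k}c_{ij}^k\psi_i^*\psi_j^*\psi_k,
\qquad
\pi(x_i):=\sum_{j,k}c_{ij}^k\psi_k\psi_j^*.
\end{equation}
If $c_{ij}^k\ne0$ then $k\ne i,j$. So the Clifford factors of each term
anticommute, no normal ordering is required, and only finitely many terms act
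nontrivially on a given vector. The operator $d$ has degree $1$ and commutes
with $\h$. The following facts are standard ([F], [FGZ]). We include the proof
for completeness.

\smallskip
\Prop
(i) Let $\p=\bb$. The operators $\pi(x_i)$ and the weight grading make each
$\Lambda_\bb^m$ a $\bb$-module. Let $\theta$ be the diagonal action of $\bb$
on $M\ten\Lambda_\bb$. Then $d$ commutes with $\theta$, we have $d^2=0$, and
\begin{equation}\label{cartan}
\{d,\psi(x)\}=\theta(x),\qquad x\in\uu.
\end{equation}

(ii) Let $\p=\g$. Then $d^2=0$ on the $\h$-coinvariants of
$M\ten\Lambda_\g\ten\CC(2\rho)$.

\dok
(i) The commutator with $\pi(x)$ acts on the Clifford generators by the
adjoint and coadjoint representations. So
$\omega(x,y):=[\pi(x),\pi(y)]-\pi([x,y])$ commutes with all the generators
and is a scalar. As $\omega(x_i,x_j)$ has weight $\gamma_i+\gamma_j\ne0$, it
vanishes. Formula \eqref{cartan} is immediate from \eqref{d}.

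An operator $T$ of positive degree that supercommutes with all $\psi(y)$ is
zero. Indeed, for $v\in M\ten\Lambda^r(\p^{+*})$ the vector $Tv$ is killed by
every product of $r+1$ operators from $\psi(\p^+)$. So it has no component
of degree greater than $r$, that is, $Tv=0$. Such vectors $v$ generate the
whole space under the operators $\psi(y)$. Now \eqref{cartan} gives
$$
\{[\theta(x),d],\psi(y)\}=[\theta(x),\theta(y)]-\theta([x,y])=0,\qquad
[d^2,\psi(y)]=[d,\theta(y)].
$$
Hence $[\theta(x),d]=0$, and then $d^2=0$.

(ii) Enlarge $\{x_i\}$ by a basis $\{x_n\}_{n\in I_0}$ of $\h$, and add
Clifford generators $\psi_n,\psi_n^*$ with $\psi_n^*\mathbf 1=0$. On the
resulting module $\Lambda(\h)\ten\Lambda_\g$ put
$\pi(x)=\sum_{j\in I\sqcup I_0}\psi([x,x_j])\psi_j^*$ for a root vector $x$.
For $h\in\h$ let $\pi(h)$ act on vectors of weight $\mu$ by $(\mu+2\rho)(h)$.
As before $\omega$ is scalar valued, and so it is a 2-cocycle. It vanishes if
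one argument lies in $\h$ or if the weights of the arguments are not opposite.
Take $e_a$ to be one of the basis vectors, say $x_i$. Then
$$
\pi(e_a)\mathbf 1=0,\qquad
\pi(f_a)\mathbf 1=-\psi(h_a)\psi_i^*\mathbf 1,\qquad
\pi(e_a)\pi(f_a)\mathbf 1=2\cdot\mathbf 1=\pi(h_a)\mathbf 1,
$$
so $\omega(e_a,f_a)=0$. The kernel of a 2-cocycle is a subalgebra. Here it
contains $\h$ and all $e_a,f_a$, so $\omega=0$. Thus $\theta(x)=x+\pi(x)$ is
an action of $\g$. The operator
$$
\widetilde d:=d+\sum_{n\in I_0}\theta(x_n)\psi_n^*
-\frac12\sum_{i,j\in I,\ \gamma_i+\gamma_j=0}\psi([x_i,x_j])\psi_i^*\psi_j^*
$$
satisfies \eqref{cartan} for all $x\in\g$. By the argument of (i) it commutes
with $\theta$ and has square zero. The images of all $\psi(h)$ and
$\theta(h)$, $h\in\h$, span a subcomplex. The quotient is the required space
of coinvariants, and $\widetilde d$ induces $d$ on it. \qed

\subsection{Semi-infinite induction}
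Let $A:=U(\n^+)^*$. It is an $\n^+$-bimodule, with $(xf)(u)=f(ux)$ and
$(fx)(u)=f(xu)$. We give $A_{-\beta}:=(U(\n^+)_\beta)^*$ the weight $-\beta$.

\subsubsection{The semiregular bimodule}
The following result goes back to [V1] and [Ar2]. We quote it in the form of
[S], Theorem 1.3, for the grading $\deg e_a=-1$, $\deg f_a=1$ and the
semi-infinite character $-2\rho$.

{\em There is a $U(\g)$-bimodule $S$, containing $A$ as an
$\n^+$-subbimodule, such that the multiplication maps
$U(\g)\ten_{U(\n^+)}A\to S$ and $A\ten_{U(\n^+)}U(\g)\to S$ are bijective and}
\begin{equation}\label{shift}
hf-fh=-(\beta+2\rho)(h)f,\qquad h\in\h,\ f\in A_{-\beta}.
\end{equation}

\sssn
In particular $S=A\ten U(\n^-)\ten U(\h)$. Let $\p$ act on $S$ by
$x\cdot s=-sx$. This action is smooth, because the adjoint weights of $S$ lie
in $-2\rho-Q^+$. For $E\in\OO(\p)$ put
$$
C_\p(E):=\bigl(S\ten E\ten\Lambda_\p\ten\CC(2\rho)\bigr)_\h
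=S\ten_{U(\h)}\bigl(E\ten\Lambda_\p\ten\CC(2\rho)\bigr).
$$
By Proposition~\ref{feigin} for $M=S\ten E$, this is a complex with
differential $d$. Left multiplication on $S$ makes it a complex of
$\g$-modules. By \eqref{shift} the two shifts by $2\rho$ cancel, and
\begin{equation}\label{size}
C_\p(E)=\bigl(A\ten E\ten\Lambda(\p^{+*})\bigr)\ten
\bigl(U(\n^-)\ten\Lambda(\p^-)\bigr)
\end{equation}
as an $\h$-module. So the sum of all terms of $C_\p(E)$ belongs to
$\OO(\g)$. In particular, each weight space of $C_\p(E)$ is a finite
dimensional complex, and no question of convergence arises below.

\sssn\label{vanish}
\Lemma
The complex $C_\p(E)$ has cohomology only in degree $0$. The character of
$H^0(C_\p(E))$ is $\Pi^{-1}\ch E$ for $\p=\bb$ and $\ch E$ for $\p=\g$.

\dok
Say that a vector of weight $-\beta$ has depth $\hgt\beta$, and filter
\eqref{size} by the depth of the factor $U(\n^-)\ten\Lambda(\p^-)$. For
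$f\in A$, a monomial $u\in U(\n^-)$ and $x_i\in\p^+$ we have
$fux_i=(fx_i)u+f[u,x_i]$. Induction on the length of $u$ shows that $[u,x_i]$
is a sum of products $u^+u^-u^0$ with $u^\pm\in U(\n^\pm)$ and $u^0\in U(\h)$,
where $u^-$ has smaller depth than $u$. Hence the following parts of $d$
strictly lower the depth:
\begin{itemize}
\item the contributions of $f[u,x_i]$, for $x_i\in\p^+$;
\item the terms $x_i\psi_i^*$ in which $x_i\in\p^-$ acts on $E$;
\item the cubic terms with one of $x_i,x_j$ in $\p^+$ and the other in $\p^-$.
\end{itemize}
The remaining parts preserve the depth. They make \eqref{size} the tensor
product of the standard cochain complex of $\p^+$ with coefficients in
$A\ten E$ and the standard chain complex of $\p^-$ with coefficients in
$U(\n^-)$. The first factor is dual to the chain complex of $\p^+$ with
coefficients in $U(\n^+)\ten E^*$.

By the PBW theorem $U(\n^\pm)$ is free over $U(\p^\pm)$, and the tensor
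product of a free module with any module is free. So both factors have
cohomology only in degree $0$, and the same follows for $C_\p(E)$. The
character of $H^0$ is then the Euler characteristic of \eqref{size}, which is
given by Remark~\ref{gen} and the equalities $\ch A=\ch U(\n^-)=\Pi^{-1}$.
\qed

\sssn\label{wak}
\Def
For $E\in\OO(\bb)$ put $\W(E):=H^0(C_\bb(E))$. Let $\CC(\mu)$ be the one
dimensional $\bb$-module of weight $\mu$. The {\em Wakimoto module} attached
to $\Psi$ and $\mu$ is $W(\mu):=\W(\CC(\mu))$.

The functor $C_\bb$ is exact and commutes with direct sums. By
Lemma~\ref{vanish} the same is true of $\W:\OO(\bb)\to\OO(\g)$.
Lemmas~\ref{casimir} and~\ref{vanish} give
\begin{equation}\label{cut}
\Pi\ch\bigl(\pr\W(E)\bigr)=\sum_{\mu\in X}\dim E_\mu\,e^\mu .
\end{equation}

\Rem
In case~\ref{affine} this is the definition of [Ar1], 6.2. There $W(\mu)$ is
the zeroth semi-infinite cohomology of $\bb^\si=\overline\h\oplus\uu$ with
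coefficients in the semiregular module of level $k=\mu(K)$ tensored with a
character, normalized so that the highest weight is $\mu$. Our coinvariants
with respect to $K$ and $t\partial_t$ fix the level and the grading. The
subalgebra $\overline\h$ enters the standard complex of $\bb^\si$ through its
Koszul chain complex. This reduces to the $\overline\h$-coinvariants, because
$S$ is free over $U(\h)$.

\section{The semi-infinite BGG resolution}

Consider the modules
$$
E^m:=L(\lambda)\ten\Lambda_\bb^m\in\OO(\bb),\qquad m\in\Z.
$$

\subsection{The standard resolution}

\sssn\label{standard}
\Prop
There is a complex of $\g$-modules
$$
\ldots\map\W(E^{1})\map\W(E^0)\map\W(E^{-1})\map\ldots
$$
whose only homology is $L(\lambda)$, at the term $\W(E^0)$.

\dok
Let $\{x_i\}$ be the chosen basis of $\uu$, with structure constants
$c_{ij}^k$, and let $\{y_i\}$ be the basis of $\vv$ with
$(x_i,y_j)=\delta_{ij}$. We write the complex $C_\g(L(\lambda))$ in the basis
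$\{x_i\}\cup\{y_i\}$, denoting the Clifford generators that correspond to
$y_i$ by $\varphi_i,\varphi_i^*$. Then
$\Lambda_\g=\Lambda_\bb\ten\Lambda'$, where $\Lambda'$ is generated from
$\mathbf 1$ by the $\varphi_i,\varphi_i^*$. The substitution
$$
\varphi_i\mapsto\psi_i^*,\qquad\varphi_i^*\mapsto\psi_i
$$
preserves relations and weights, and reverses degrees. So it identifies the
part of $\Lambda'$ of degree $-m$ with $\Lambda_\bb^m$.

The degrees in $\Lambda_\bb$ and $\Lambda'$ define a bigrading on
$C_\g(L(\lambda))$. Since $\uu$ and $\vv$ are subalgebras, every term of $d$
has bidegree $(1,0)$ or $(0,1)$. Thus $d=d'+d''$ and we have a bicomplex.
The coefficient of $y_k$ in $[x_i,y_j]$ is $([x_i,y_j],x_k)=-c_{ik}^j$, so
$$
d'=\sum_i\Bigl(x_i+\sum_{j,k}c_{ik}^j\varphi_j^*\varphi_k\Bigr)\psi_i^*
-\frac12\sum_{i,j,k}c_{ij}^k\psi_i^*\psi_j^*\psi_k .
$$
The substitution turns the inner sum into $\pi(x_i)$. Therefore the row of
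second degree $-m$, with the differential $d'$, is exactly $C_\bb(E^m)$.

By Lemma~\ref{vanish} for $\bb$, the cohomology of this row is $\W(E^m)$,
placed in first degree $0$. So $d''$ makes the modules $\W(E^m)$ into a
complex with the same cohomology as $C_\g(L(\lambda))$. By Lemma~\ref{vanish}
for $\g$, this cohomology is a single module, in degree $0$, with character
$\ch L(\lambda)$. A nonzero vector of weight $\lambda$ in it is killed by
$\n^+$, so $L(\lambda)$ is a subquotient. By the equality of characters the
module is $L(\lambda)$. \qed

\subsection{The splitting}

\sssn\label{split}
\Prop
For every $m\in\Z$ there is an isomorphism of $\g$-modules
$$
\pr\W(E^m)\cong\bigoplus_{w\in W,\ \ell_\Psi(w)=m}W(w\cdot\lambda).
$$

\dok
The module $E=\bigoplus_mE^m$ has the character $\chi$ of
Lemma~\ref{kostant}. So its weights in $X$ are the $w\cdot\lambda$, and each
$E_{w\cdot\lambda}$ is a line. We have
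$w\cdot\lambda=w\lambda-\sum_{\alpha\in R_w}\alpha$. Hence this line is
spanned by an extremal vector of $L(\lambda)$ of weight $w\lambda$, tensored
with the product of the generators of $\Lambda_\bb$ of weights $-\alpha$,
$\alpha\in R_w$. By Remark~\ref{gen} it lies in degree $\ell_\Psi(w)$.

Proposition~\ref{feigin}(i) for $M=L(\lambda)$ provides a differential
$\partial:E^m\to E^{m+1}$ that commutes with $\bb$. Let
$B^m\subset Z^m\subset E^m$ be its coboundaries and cocycles, and put
$H^m=Z^m/B^m$. Since $\partial$ preserves weights and changes degrees, it
vanishes on the lines $E_{w\cdot\lambda}$. So the $\bb$-modules $B^m$ and
$E^m/Z^m\cong B^{m+1}$ have no weights in $X$. By \eqref{cut} the exact
functor $\pr\W$ kills them, and therefore
$$
\pr\W(E^m)\cong\pr\W(Z^m)\cong\pr\W(H^m).
$$

By \eqref{cartan}, $\uu$ acts on $H^m$ by zero. Thus the $\bb$-module $H^m$
is a direct sum of modules $\CC(\mu)$. The summands with $\mu\in X$ are the
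$\CC(w\cdot\lambda)$ with $\ell_\Psi(w)=m$, each taken once. Finally, by
\eqref{cut}, $\pr W(\mu)$ equals $W(\mu)$ for $\mu\in X$ and is zero
otherwise. \qed

\sssn\label{main}
\Theorem
Let $\g$ be a symmetrizable Kac--Moody algebra, let $\Psi\subset R$ satisfy
$R=\Psi\sqcup-\Psi$ and $(\Psi+\Psi)\cap R\subset\Psi$, and let $\lambda$ be a
dominant integral weight. Then $L(\lambda)$ is quasiisomorphic to a complex
in $\OO(\g)$ of the form
$$
\ldots\map\bigoplus_{\ell_\Psi(w)=1}W(w\cdot\lambda)
\map\bigoplus_{\ell_\Psi(w)=0}W(w\cdot\lambda)
\map\bigoplus_{\ell_\Psi(w)=-1}W(w\cdot\lambda)\map\ldots
$$
In particular, in case~\ref{affine}, a simple integrable module $L(\lambda)$
of level $k$ is quasiisomorphic to a complex of graded modules of level $k$
whose $m$-th term is
$$
\bigoplus_{w\in W,\ \ell^\si(w)=m}
W(w\cdot\lambda)\langle-\hgt(\lambda-w\cdot\lambda)\rangle .
$$
Here $\deg e_a=1$, $\deg f_a=-1$, and $\langle n\rangle$ indicates that the
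highest weight vector has degree $n$.

\dok
Apply the exact functor $\pr$ to the complex of Proposition~\ref{standard}.
The only homology of the result is $\pr L(\lambda)=L(\lambda)$, in degree
$0$, and its terms are given by Proposition~\ref{split}. All weights of the
complex lie in $\lambda-Q^+$. To obtain the graded statement, give the vectors
of weight $\mu$ the degree $-\hgt(\lambda-\mu)$. \qed

\sssn
\Rem
The second statement is Theorem 6.5.1 of [Ar1]. For $\Psi=R^+$ the $W(\mu)$
are Verma modules and $\ell_\Psi=\ell$, so we recover the existence of the
resolutions of [BGG] and [RW]. For affine $\g$ and $\Psi=y(R^+)$, $y\in W$, we
obtain resolutions by the twisted Verma modules of [Ar1], 6.2.

\begin{thebibliography}{BGG}

\bibitem[Ara]{Ara} T.~Arakawa. {\it Two-sided BGG resolutions of admissible
representations.} Represent. Theory {\bf 18} (2014), 183--222;
arXiv:1207.4276.

\bibitem[Ar1]{Ar1} S.~M.~Arkhipov. {\it A new construction of the
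semi-infinite BGG resolution.} Preprint q-alg/9605043 (1996).

\bibitem[Ar2]{Ar2} S.~M.~Arkhipov. {\it Semiinfinite cohomology of
associative algebras and bar duality.} Preprint q-alg/9602013 (1996).

\bibitem[BGG]{BGG} I.~N.~Bernstein, I.~M.~Gelfand, S.~I.~Gelfand.
{\it Differential operators on the base affine space and a study of
$\g$-modules.} In: Lie groups and their representations, Adam Hilger, London
(1975), 21--64.

\bibitem[CD]{CD} D.~M.~J.~Calderbank, T.~Diemer. {\it Differential invariants
and curved Bernstein--Gelfand--Gelfand sequences.} J. Reine Angew. Math.
{\bf 537} (2001), 67--103.

\bibitem[CS]{CS} A.~\v Cap, V.~Sou\v cek. {\it Curved Casimir operators and
the BGG machinery.} SIGMA {\bf 3} (2007), 111; arXiv:0708.3180.

\bibitem[CSS]{CSS} A.~\v Cap, J.~Slov\'ak, V.~Sou\v cek.
{\it Bernstein--Gelfand--Gelfand sequences.} Ann. of Math. {\bf 154} (2001),
97--113.

\bibitem[F]{F} B.~Feigin. {\it Semi-infinite cohomology of Kac--Moody and
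Virasoro Lie algebras.} Uspekhi Mat. Nauk {\bf 39}, no.~2 (1984), 195--196.

\bibitem[FF]{FF} B.~Feigin, E.~Frenkel. {\it Affine Kac--Moody algebras and
semi-infinite flag manifolds.} Comm. Math. Phys. {\bf 128} (1990), 161--189.

\bibitem[FGZ]{FGZ} I.~Frenkel, H.~Garland, G.~Zuckerman. {\it Semi-infinite
cohomology and string theory.} Proc. Nat. Acad. Sci. USA {\bf 83} (1986),
8442--8446.

\bibitem[GJV]{GJV} M.~P.~Gomez Aparicio, P.~Julg, A.~Valette. {\it The
Baum--Connes conjecture: an extended survey.} arXiv:1905.10081 (2019).

\bibitem[GL]{GL} H.~Garland, J.~Lepowsky. {\it Lie algebra homology and the
Macdonald--Kac formulas.} Invent. Math. {\bf 34} (1976), 37--76.

\bibitem[K]{K} V.~Kac. {\it Infinite dimensional Lie algebras.} Third
edition, Cambridge University Press (1990).

\bibitem[Ko]{Ko} B.~Kostant. {\it Lie algebra cohomology and the generalized
Borel--Weil theorem.} Ann. of Math. {\bf 74} (1961), 329--387.

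\bibitem[RW]{RW} A.~Rocha-Caridi, N.~R.~Wallach. {\it Projective modules over
graded Lie algebras. I.} Math. Z. {\bf 180} (1982), 151--177.

\bibitem[S]{S} W.~Soergel. {\it Character formulas for tilting modules over
Kac--Moody algebras.} Represent. Theory {\bf 2} (1998), 432--448.

\bibitem[V1]{V1} A.~Voronov. {\it Semi-infinite homological algebra.}
Invent. Math. {\bf 113} (1993), 103--146.

\bibitem[V2]{V2} A.~Voronov. {\it Semi-infinite induction and Wakimoto
modules.} Amer. J. Math. {\bf 121} (1999), 1079--1094; q-alg/9704020.

\end{thebibliography}
\end{document}
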